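\documentclass{elsarticle}
\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\fix}{\operatorname{\mathsf F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}

\title{The P{\'o}lya--Carlson dichotomy holds\\
for almost every group automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The periodic point counts of a compact abelian group automorphism are
products of local factors. We prove that for almost every selection of these
factors, in measure and in category, the zeta function is rational or has its
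circle of convergence as a natural boundary. No hypothesis on connectedness,
dimension, entropy or ergodicity is needed, and the same holds for Lind's zeta
function of an algebraic~$\mathbb{Z}^d$-action. In particular, the zeta
function of almost every~$S$-integer dynamical system has a natural boundary.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that~$\theta$ is an automorphism of a compact metrizable abelian group,
and that the number~$\fix_\theta(n)$ of points fixed by~$\theta^n$ is finite and
grows at most exponentially. Bell, Miles and Ward~\cite{BMW} proposed that the
dynamical zeta function
\[
\zeta_\theta(z)=\exp\sum_{n\ge1}\frac{\fix_\theta(n)}{n}z^n
\]
is either rational or has its circle of convergence as a natural boundary. The
basic examples are the~$S$-integer dynamical systems of Chothi, Everest and
Ward~\cite{CEW}. Here~$\theta$ is dual to multiplication by a unit~$\xi$ of
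infinite order in the ring of~$S$-integers of a global field, the set of
places~$S$ may be infinite, and
\begin{equation}\label{sinteger}
\fix_\theta(n)=\prod_{v\notin S}|\xi^n-1|_v^{-1}.
\end{equation}
Miles~\cite{Miles08} showed that the periodic point counts of any ergodic
automorphism of finite entropy are finite products of such sequences.

For connected groups, the published results concern sets~$S$ that are very
small or very large. Everest, Stangoe and Ward~\cite{ESW} found a natural
boundary for~$\xi=2$ on~$\mathbb{Z}[\frac16]$. In~\cite{BMW} the dichotomy is
proved for finite~$S$ when~$\xi$ has no conjugate on the unit circle, and in
dimension one when the complement of~$S$ is finite or extremely sparse. Baril
Boudreau, Holmes and Nguyen~\cite{BHN} removed the condition on conjugates, and
remarked that they knew of no general approach for infinite~$S$. If each place
is put into~$S$ on the toss of a coin, then these cases together have
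probability zero.

Random sets of places were studied by Ward~\cite{Ward98}. He showed that the
radius of convergence is almost surely at most~$e^{-h/2}$, where~$h$ is the
entropy, and that in characteristic zero the zeta function is almost surely
irrational. He conjectured that the radius is almost surely~$e^{-h}$. For
extensions of the full shift on~$p$ symbols he proved this, and showed that the
zeta function is almost surely not algebraic~\cite{Ward99}, in both cases with
at most two exceptional primes~$p$. Miles and Ward~\cite{MW} later proved the
dichotomy for those ergodic automorphisms of zero-dimensional groups that have
finite entropy~$h$ and radius of convergence~$e^{-h}$. For a typical connected
group the radius is unknown, since it depends on how numbers like~$2^n-1$
factorize.

We prove that the dichotomy holds almost surely, without needing to know the
radius. The counts~$\fix_\theta(n)$ always factorize over a countable set~$V$
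of maximal ideals. Keeping only the factors in a subset~$T\subset V$ gives the
periodic point counts of another automorphism~$\theta_T$, and in the case
of~\eqref{sinteger} this amounts to enlarging~$S$. Our main result,
Theorem~\ref{main}, says that \emph{for every~$\theta$, and for all~$T$ outside
a null and meagre set, the zeta function of~$\theta_T$ is rational or has its
circle of convergence as a natural boundary}. If~$V$ is infinite, then it is the
natural boundary that occurs almost surely. Thus the three restrictions made
in~\cite{BMW}, on connectedness, on dimension and on the set of places, can be
removed together at the cost of a negligible set of exceptions.

The method applies to two related problems. Lind~\cite{Lind} defined a zeta
function for~$\mathbb{Z}^d$-actions, and conjectured that for~$d\ge2$ it is
meromorphic in~$|z|<e^{-h}$ with a natural boundary at~$|z|=e^{-h}$. This has
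been proved for mixing algebraic actions on finite-dimensional connected
groups~\cite{Miles15} and for two classes of actions on zero-dimensional
groups~\cite{MW}. We prove Theorem~\ref{main} for algebraic
$\mathbb{Z}^d$-actions with any~$d\ge1$, so it gives the existence of a natural
boundary for typical actions, though not its location. Royals and
Ward~\cite[Appendix]{BC} asked whether~$\sum|a_n||a_n|_Sz^n$ is rational or has
a natural boundary whenever~$(a_n)$ is an integer linear recurrence sequence
and~$S$ is a set of primes. For finite~$S$ this is proved in~\cite{BHN} under a
stability hypothesis. Theorem~\ref{recurrences} gives a positive answer for
every sequence~$(a_n)$ and almost every~$S$.

We will use two classical theorems, for which we refer to
Segal~\cite[Ch.~6]{Segal}.

\medskip{\noindent\bf P\'{o}lya--Carlson Theorem.}
{\it If a series in~$\mathbb{Z}[[z]]$ has radius of convergence~$1$ and continues
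analytically across some point of the unit circle, then it is rational.}

\medskip{\noindent\bf Fabry's Gap Theorem.}
{\it If~$\sum c_nz^n$ has finite positive radius of convergence, and~$c_n=0$ for
all~$n$ outside a set of density zero, then the circle of convergence is a
natural boundary.}\medskip

For power series with independent random coefficients, natural boundaries are
provided by theorems of Steinhaus, of Paley and Zygmund, and of Ryll-Nardzewski
(see Kahane~\cite[Ch.~4]{Kahane}). From that theory we take the idea of
comparing a series with a modification of itself along an arithmetic
progression. The theorems themselves do not apply, because here each random
choice multiplies infinitely many coefficients. Fabry's theorem was already used
in~\cite{BMW} for sparse sets of primes. We use a uniform version of it to show
that an analytic continuation is destroyed by changing~$T$ at a single
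well-chosen place. The main step is then to make this choice in a way that does
not concentrate measure.

The results have two limitations. They do not decide the question for an
individual set~$S$, and they leave open Ward's conjecture on the radius of
convergence. Some exceptional set is unavoidable, however.
Example~\ref{exceptions} shows that the dichotomy, in the exact form stated
above, fails for uncountably many one-dimensional solenoids.

\section{Products of local factors}

No dynamics is needed in this section. Let~$V$ be a countable set, and
let~$\Omega=\{0,1\}^V$ be the compact space of subsets of~$V$. For~$v\in V$,
let~$\sigma_v:\Omega\to\Omega$ be the map that removes~$v$ from a set containing
it and adds~$v$ to any other set. A Borel probability measure~$\mu$ on~$\Omega$ is
\emph{admissible} if there is a constant~$K$ with
\begin{equation}\label{admissible}
\mu(E)\le K\mu(\sigma_vE)
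\end{equation}
for all~$v\in V$ and all Borel sets~$E$. For example, we may include the elements
of~$V$ independently, with probabilities bounded away from~$0$ and~$1$. A subset
of~$\Omega$ is \emph{negligible} if it is meagre and is null for every admissible
measure, and \emph{almost every} will mean outside a negligible set.

A \emph{cylinder over} a finite set~$W\subset V$ is a subset of~$\Omega$ defined
by prescribing~$T\cap W$. We will use the following consequence of the martingale
convergence theorem, valid for any Borel probability measure~$\mu$.
If~$\mu(E)>0$,~$\epsilon>0$ and~$W_0\subset V$ is finite, then there is a
cylinder~$\cC$ over some finite set~$W\supset W_0$ with
\begin{equation}\label{density}
\mu(\cC\setminus E)<\epsilon\mu(\cC\cap E).
\end{equation}

\begin{definition}\label{system}
A \emph{system of local factors} over~$V$ consists of disjoint finite
sets~$L_1,L_2,\dots$, possibly empty, and positive integers~$b(\lambda)$
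and~$g_v(\lambda)$ for each~$\lambda\in\bigcup L_n$ and~$v\in V$, with the
following properties.
\begin{enumerate}
\item[(i)] Each set~$V(\lambda)=\{v:g_v(\lambda)>1\}$ is finite, and~$|L_n|$ is
bounded by a polynomial in~$n$.
\item[(ii)] Let~$Z_v=\{n:v\in V(\lambda)\mbox{ for some }\lambda\in L_n\}$. For
every~$\kappa>0$ there are a finite set~$W_0\subset V$ and an integer~$N_0$ such
that~$|Z_v\cap[1,N]|\le\kappa N$ whenever~$v\notin W_0$ and~$N\ge N_0$.
\end{enumerate}
\end{definition}

Given such a system and~$T\in\Omega$, put
\[
f_T(\lambda)=b(\lambda)\prod_{v\in T}g_v(\lambda),\qquad
F_T(z)=\sum_{n\ge1}\sum_{\lambda\in L_n}f_T(\lambda)z^n,
\]
and let~$R_T$ be the radius of convergence of~$F_T$. For a finite
set~$W\subset V$, let~$F_T^W$ be the series obtained by keeping only those~$\lambda$
with~$V(\lambda)\not\subset W$. For a single automorphism each~$L_n$ will be one
point, and for a~$\mathbb{Z}^d$-action it will be the set of subgroups of
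index~$n$.

We start with a uniform version of Fabry's theorem. The proof uses the classical
device of a multiplier that vanishes at the unwanted exponents.
For~$0<\eta\le1$, let
\[
\Delta_\eta=\{z:|z|<1\}\cup\{e^u:0\le\Re u<2\eta,\ |\Im u|<2\eta\}.
\]

\begin{lemma}\label{gap}
There are constants~$\delta,\kappa>0$, depending only on~$\eta$, with the
following property. If~$G(z)=\sum_{m\ge0}c_mz^m$ is holomorphic with~$|G|\le1$
on~$\Delta_\eta$, and at most~$\kappa n$ of~$c_0,\dots,c_{n-1}$ are non-zero,
then~$|c_n|\le4e^{-2\delta n}$.
\end{lemma}

\begin{proof}
The compact set
\[
Y=\{e^u:|\Re u|\le2\eta,\ \eta/2\le\Im u\le2\pi-\eta/2\}
\]
has connected complement and does not contain~$0$. Approximating~$1/z$ on~$Y$ by
Runge's theorem, we find a polynomial~$q$ with~$q(0)=1$ and~$|q|\le e^{-1}$
on~$Y$. Let~$Q\ge1$ be the maximum of~$|q|$ on~$|z|\le e^{2\eta}$, and
define~$\beta$,~$\delta$ and~$\kappa$ by
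\[
\beta=\frac{\eta}{1+\log Q},\qquad\delta=\frac{\beta}{4},\qquad
\Bigl(1+\frac2\eta\Bigr)^{\kappa}=e^{\beta/2}.
\]
Let~$j_1,\dots,j_r$ be the distinct positive integers~$j\le n$
with~$c_{n-j}\neq0$, let~$k=\lfloor\beta n\rfloor$, and put
\[
P(z)=\prod_{i=1}^r\Bigl(1-\frac{1}{j_i}\,z\frac{d}{dz}\Bigr)q(z)^k.
\]
Then~$P(0)=1$, and the coefficient of each~$z^{j_i}$ in~$P$ is zero. So
for~$0<t<1$ the coefficient of~$z^n$ in~$P(z)G(tz)$ is~$c_nt^n$.

The~$\ell$-th elementary symmetric function of the numbers~$1/j_i$ is at
most~$\binom{r}{\ell}/\ell!$. Cauchy's estimates in the variable~$u=\log z$
therefore give
\[
|P(e^{u_0})|\le\Bigl(1+\frac2\eta\Bigr)^r\max_{|u-u_0|\le\eta/2}|q(e^u)|^k.
\]
Let~$\Gamma$ be the boundary of~$\Delta_{\eta/2}$, and let~$z=e^{u_0}\in\Gamma$. On
the outer arc, where~$|z|=e^{\eta}$, the maximum is at
most~$Q^k\le e^{-\beta n}|z|^n$. On the rest of~$\Gamma$ we have~$|z|\ge1$, and the
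maximum is taken over a subset of~$Y$, so is at most~$e^{1-\beta n}$.
Since~$r\le\kappa n$, it follows that~$|P(z)||z|^{-n}\le e^{1-2\delta n}$
on~$\Gamma$. As~$\int_\Gamma|dz|/|z|=2\pi+2\eta$, Cauchy's formula
gives~$|c_n|t^n\le4e^{-2\delta n}$. Now let~$t\to1$.
\qed\end{proof}

The next theorem says that, almost surely, only finitely many of the local
factors can be responsible for the absence of a natural boundary.

\begin{theorem}\label{engine}
For any system of local factors, the following holds for almost
every~$T\in\Omega$. If~$0<R_T<\infty$, then either the circle~$|z|=R_T$ is a
natural boundary for~$F_T$, or there is a finite set~$W\subset V$ such
that~$F_T^W$ has radius of convergence greater than~$R_T$.
\end{theorem}

\begin{proof}
Fix a rational~$\eta\in(0,1]$, a non-zero~$w\in\mathbb{Q}(i)$ and a positive
integer~$H$. Take~$\delta$ and~$\kappa$ from Lemma~\ref{gap}, and
put~$s=|w|e^{\delta}$. Let~$\cE$ be the set of~$T$ for which~$F_T(wz)$ extends to a
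holomorphic function on~$\Delta_\eta$ bounded by~$H$. Each coefficient of~$F_T$
depends continuously on~$T$, so~$\cE$ is closed by Montel's theorem. Consider the
Borel set
\[
\cB=\{T\in\cE:F_T^W(s)=\infty\mbox{ for every finite }W\subset V\}.
\]
Any~$T$ for which the conclusion fails lies in one of these countably many
sets~$\cB$. Indeed, if~$F_T$ continues across a point~$w_0$ with~$|w_0|=R_T$, then
we may choose first~$\eta$ small and then~$w$ close to~$w_0$, so
that~$|w|<R_T<s$ and~$F_T$ is holomorphic near the closure of~$w\Delta_\eta$. It is
therefore enough to prove that~$\cB$ is negligible.

\smallskip\noindent\emph{Nearby points of~$\cE$.}
Choose~$W_0$ and~$N_0$ as in Definition~\ref{system}(ii), with~$\kappa/2$ in place
of~$\kappa$. Put~$\epsilon_n=8He^{-\delta n}$, and choose~$N\ge N_0$ with
\begin{equation}\label{tail}
\sum_{n\ge N}(1+|L_n|)\epsilon_n\le\frac14.
\end{equation}
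From now on we consider only indices~$n\ge N$. For~$\lambda\in L_n$,
write~$x_\lambda(T)=f_T(\lambda)s^n$. If~$T,T'\in\cE$ differ in at most two
elements, neither of which is in~$W_0$, then Lemma~\ref{gap} applies
to~$(F_T(wz)-F_{T'}(wz))/(2H)$ and gives
\begin{equation}\label{close}
\Bigl|\sum_{\lambda\in L_n}\bigl(x_\lambda(T)-x_\lambda(T')\bigr)\Bigr|
\le\epsilon_n.
\end{equation}
Call~$\lambda\in L_n$ \emph{heavy for}~$T$ if~$x_\lambda(T)>2\epsilon_n$.
By~\eqref{tail}, the sum of~$x_\lambda(T)$ over all~$\lambda$ that are not heavy is
at most~$\frac12$. Passing from~$T$ to~$\sigma_vT$ moves all the~$x_\lambda$ in the
same direction. If~$v\in V(\lambda)$, it moves~$x_\lambda$ by at
least~$x_\lambda(T)/2$, because~$g_v(\lambda)\ge2$. So~\eqref{close} has the
following consequence.
\begin{quote}
$(\ast)$ If~$\lambda$ is heavy for~$T$ and~$v\in V(\lambda)\setminus W_0$,
then~$T$ and~$\sigma_vT$ do not both lie in~$\cE$.
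\end{quote}
If~$T\in\cB$, then for every finite~$W\supset W_0$ some heavy~$\lambda$
has~$V(\lambda)\not\subset W$. Hence~$\sigma_vT\notin\cE$ for infinitely many~$v$.
Thus~$\cB$ lies in the boundary of the closed set~$\cE$, and is nowhere dense.

\smallskip\noindent\emph{Moving mass out of~$\cE$.}
Let~$\mu$ satisfy~\eqref{admissible}, and let~$\cC$ be a cylinder over a finite
set~$W\supset W_0$. We will show that
\begin{equation}\label{goal}
\mu(\cC\cap\cB)\le2K(11+100K^2)\,\mu(\cC\setminus\cE).
\end{equation}
Since~$\cB\subset\cE$, this implies~$\mu(\cB)=0$ by~\eqref{density}.

Write~$V'(\lambda)=V(\lambda)\setminus W$
and~$L_n'=\{\lambda\in L_n:V'(\lambda)\neq\varnothing\}$, and define functions
on~$\cC$ by
\[
\phi_n=\sum_{\lambda\in L_n'}x_\lambda,\qquad
\Phi_n=1+\sum_{N\le m\le n}\phi_m,\qquad
\omega_n=\frac{1}{\Phi_{n-1}\Phi_n},
\]
where~$\Phi_{N-1}=1$. The terms with~$V(\lambda)\subset W$ are constant on~$\cC$.
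So~\eqref{close} gives
\begin{equation}\label{closephi}
|\phi_n(T)-\phi_n(T')|\le\epsilon_n
\end{equation}
whenever~$T,T'\in\cC\cap\cE$ differ in at most two elements. For~$T\in\cC\cap\cB$
we have~$\Phi_n(T)\to\infty$, and so
\begin{equation}\label{telescope}
\sum_{n\ge N}\omega_n(T)\phi_n(T)
=\sum_{n\ge N}\Bigl(\frac1{\Phi_{n-1}(T)}-\frac1{\Phi_n(T)}\Bigr)=1.
\end{equation}
For~$T\in\cC\cap\cB$ and~$v\in V$, put
\[
a(T,v)=\sum_{n\ge N}\omega_n(T)
\sum_{\substack{\lambda\in L_n'\ \mathrm{heavy\ for}\ T\\ v\in V'(\lambda)}}
\frac{x_\lambda(T)}{|V'(\lambda)|},
\]
and put~$a(T,v)=0$ for all other~$T$. We regard~$a(T,v)$ as the mass sent
from~$T$ to~$\sigma_vT$. As~$\omega_n\le1$, omitting the terms that are not heavy
from~\eqref{telescope} costs at most~$\frac12$, so
\[
\tfrac12\le\sum_va(T,v)\le1\qquad\mbox{for }T\in\cC\cap\cB.
\]
The mass arriving at a point~$U\in\Omega$ is the sum of
\[
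m^+(U)=\sum_{v\in U}a(\sigma_vU,v)\qquad\mbox{and}\qquad
m^-(U)=\sum_{v\notin U}a(\sigma_vU,v).
\]
By~$(\ast)$, both of these vanish unless~$U\in\cC\setminus\cE$.
By~\eqref{admissible},
\begin{equation}\label{transport}
\tfrac12\mu(\cC\cap\cB)\le\sum_v\int a(T,v)\,d\mu(T)
\le K\int_{\cC\setminus\cE}(m^++m^-)\,d\mu.
\end{equation}

\smallskip\noindent\emph{A common majorant.}
Fix~$U\in\cC$, and let
\[
D=\{u\in U\setminus W:\sigma_uU\in\cB\}.
\]
We claim that there are numbers~$A(v)\ge0$, for~$v\in D$, with
\begin{equation}\label{majorant}
\sum_{v\in D}A(v)\le10\qquad\mbox{and}\qquad
a(\sigma_uU,v)\le A(v)\quad\mbox{for all }u,v\in D.
\end{equation}
We may assume that~$D$ contains an element~$u_0$. Put
\[
\bar\omega_n=\omega_n(\sigma_{u_0}U),\qquad
y_n=\phi_n(\sigma_{u_0}U)+\epsilon_n.
\]
By~\eqref{tail} and~\eqref{telescope} we
have~$\sum_n\bar\omega_ny_n\le\frac54$. For~$u\in D$, the estimates~\eqref{tail}
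and~\eqref{closephi} show that~$\phi_n(\sigma_uU)\le y_n$ and
that~$\Phi_n(\sigma_{u_0}U)\le\frac54\Phi_n(\sigma_uU)$. In
particular,~$\omega_n(\sigma_uU)\le2\bar\omega_n$.

Let~$D_n$ be the finite set of elements of~$D$ that lie in~$V'(\lambda)$ for
some~$\lambda\in L_n'$, and suppose that~$k=|D_n|\ge1$. Call~$\lambda\in L_n'$
\emph{narrow} if~$|V'(\lambda)|\le k/2$. A narrow~$\lambda$
has~$x_\lambda(U)=x_\lambda(\sigma_uU)$ for at least~$k/2$ elements~$u\in D_n$.
Therefore
\[
\sum_{\lambda\ \mathrm{narrow}}x_\lambda(U)
\le\frac2k\sum_{u\in D_n}\phi_n(\sigma_uU)\le2y_n.
\]
For~$v\in D_n$, put
\[
A_n(v)=\frac{2y_n}{k}
+\sum_{\substack{\lambda\ \mathrm{narrow}\\ v\in V'(\lambda)}}
\frac{x_\lambda(U)}{|V'(\lambda)|},
\]
and put~$A_n(v)=0$ for~$v\in D\setminus D_n$. Then~$\sum_vA_n(v)\le4y_n$. Moreover,
for all~$u,v\in D$,
\[
\sum_{\substack{\lambda\in L_n'\\ v\in V'(\lambda)}}
\frac{x_\lambda(\sigma_uU)}{|V'(\lambda)|}\le A_n(v).
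\]
To see this, note that the terms which are not narrow contribute at
most~$\frac2k\phi_n(\sigma_uU)$, and that~$x_\lambda(\sigma_uU)\le x_\lambda(U)$
because~$\sigma_uU\subset U$. Thus~$A(v)=2\sum_n\bar\omega_nA_n(v)$
satisfies~\eqref{majorant}.

\smallskip\noindent\emph{The mass received.}
Taking~$u=v$ in~\eqref{majorant} shows that~$m^+\le10$. We bound~$m^-$ only on
average. If finitely many numbers~$a_v\in[0,1]$ have sum~$m$, then
\[
m\le1+m^2-m\le1+\sum_{u\neq v}a_ua_v,
\]
and the inequality between the outer terms extends to infinite families. Apply
it to the terms of~$m^-(U)$. For each pair~$(u,v)$, replace~$U$
by~$\sigma_u\sigma_vU$ in the resulting integral, using~\eqref{admissible} twice.
This gives
\[
\int_{\cC\setminus\cE}m^-\,d\mu\le\mu(\cC\setminus\cE)
+K^2\int\sum_{\substack{u,v\in U\\ u\neq v}}
a(\sigma_vU,u)\,a(\sigma_uU,v)\,d\mu(U).
\]
Suppose that the term~$(u,v)$ of the last sum is non-zero. Then~$U\in\cC$
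and~$u,v\in D$. Also, some~$\lambda$ with~$u\in V'(\lambda)$ is heavy
for~$\sigma_vU$, and hence for the larger set~$U$. Since~$\sigma_uU\in\cE$, it
follows from~$(\ast)$ that~$U\notin\cE$. So the last integrand vanishes
outside~$\cC\setminus\cE$, and by~\eqref{majorant} it is at most~$100$.
Substituting these bounds in~\eqref{transport} proves~\eqref{goal}.
\qed\end{proof}

\begin{corollary}\label{criterion}
Let~$0<\rho\le\infty$. Suppose that for each finite set~$W\subset V$ and
each~$s\in(0,\rho)$, the inequality
\begin{equation}\label{finitepart}
\sum_{\lambda\in L_n,\ V(\lambda)\subset W}f_V(\lambda)\le s^{-n}
\end{equation}
holds for all~$n$ outside a set of density zero. Then for almost every~$T$
with~$0<R_T<\rho$, the circle~$|z|=R_T$ is a natural boundary for~$F_T$.
\end{corollary}

\begin{proof}
By Theorem~\ref{engine} we may assume that some~$F_T^W$ has radius of
convergence greater than~$R_T$. Apply~\eqref{finitepart} with~$R_T<s<\rho$.
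Since~$f_T\le f_V$, it expresses~$F_T$ as the sum of a series converging in a
larger disc and a series whose exponents have density zero. The second series
has radius of convergence~$R_T$, and Fabry's theorem applies to it.
\qed\end{proof}

\section{One-dimensional solenoids and linear recurrences}

The series~$F(z)=\sum_{n\ge1}\fix_\theta(n)z^n$ has non-negative coefficients, so
it has the same radius of convergence as~$\zeta_\theta$. As observed
in~\cite[Lem.~1]{BMW}, the identity~$F=z\zeta_\theta'/\zeta_\theta$ shows that if
the circle of convergence is a natural boundary for~$F$, then it is one
for~$\zeta_\theta$. We will use these facts without further comment.

Let~$r=a/b\neq0,\pm1$ be a rational number in lowest terms, and let~$T$ be a set
of primes not dividing~$ab$. Write~$\theta_{r,T}$ for the automorphism dual to
multiplication by~$r$ on~$\mathbb{Z}[\frac1p:p\notin T]$. By~\eqref{sinteger},
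its~$n$-th iterate has~$\prod_{p\in T}|a^n-b^n|_p^{-1}$ fixed points. We first show
that whatever is prescribed at most primes, a random choice at the few that
remain produces a natural boundary.

\begin{theorem}\label{thin}
For each~$r$ there is a set~$V$ of primes not dividing~$ab$, of density zero in
the primes, with the following property. Let~$T_0$ be any set of primes that
neither divide~$ab$ nor lie in~$V$. Then for almost every~$T\subset V$, the zeta
function of~$\theta_{r,T_0\cup T}$ has its circle of convergence as a natural
boundary.
\end{theorem}

\begin{proof}
By Zsigmondy's theorem~\cite{Zsigmondy}, for each sufficiently large prime~$q$
there is a prime~$p_q\nmid ab$ modulo which~$r$ has order~$q$. Choose a set~$Q$ of
such primes~$q$ that has density zero in the primes and
satisfies~$\sum_{q\in Q}1/q=\infty$. Since~$p_q>q$, the set~$V=\{p_q:q\in Q\}$
also has density zero in the primes.

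Take~$L_n=\{n\}$,~$g_p(n)=|a^n-b^n|_p^{-1}$ and~$b(n)=\prod_{p\in T_0}g_p(n)$.
Then~$Z_{p_q}$ is the set of multiples of~$q$, so this is a system of local
factors over~$V$, and~$0<R_T\le1$ for all~$T$. If~$W$ is finite
and~$V(n)\subset W$, then~$n$ is divisible by no~$q\in Q$ with~$p_q\notin W$. These
integers have density zero, because the product of~$1-1/q$ over such~$q$ is zero.
So Corollary~\ref{criterion} applies with~$\rho=\infty$.
\qed\end{proof}

We now replace~$a^n-b^n$ by an arbitrary linear recurrence sequence.
Write~$|x|_S=\prod_{p\in S}|x|_p$. Recall that a linear recurrence sequence is
non-degenerate if no ratio of two distinct characteristic roots is a root of
unity. By a theorem of Evertse~\cite{Evertse}, if a non-degenerate integer
recurrence sequence has at least two distinct non-zero characteristic roots,
then the greatest prime factor of its~$k$-th term tends to infinity with~$k$.

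\begin{theorem}\label{recurrences}
Let~$(a_n)$ be an integer linear recurrence sequence. For almost every set~$S$ of
primes, the series~$\sum_{n\ge1}|a_n||a_n|_Sz^n$ is either rational, or extends
meromorphically to a disc~$|z|<R$ with~$0<R\le1$ and has the circle~$|z|=R$ as a
natural boundary.
\end{theorem}

\begin{proof}
Let~$T$ be the complement of~$S$, and note that taking complements preserves
negligible sets. If~$a_n\neq0$, then the~$n$-th coefficient
is~$\prod_{p\in T}|a_n|_p^{-1}$. Discard finitely many terms, and divide the
remaining indices into arithmetic progressions, on each of which the sequence is
either zero or non-degenerate with non-zero characteristic roots. Progressions
on which it is zero or geometric contribute a rational function for every~$T$. If
there are no other progressions then we are done.

Otherwise, let~$V$ be the set of all primes. Put~$L_n=\{n\}$ if~$n$ lies in one of
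the other progressions and~$a_n\neq0$, and put~$L_n=\varnothing$ if not.
Take~$b(n)=1$ and~$g_p(n)=|a_n|_p^{-1}$. Then~$0<R_T\le1$, and our series differs
from~$F_T$ by a rational function. We wish to apply Corollary~\ref{criterion}
with~$\rho=\infty$. It is enough to verify the hypotheses on one progression,
where the sequence is~$(u_k)_{k\ge0}$, say. Its minimal
polynomial~$\chi\in\mathbb{Q}[x]$ has degree~$\ell\ge2$ and~$\chi(0)\neq0$.

We first check Definition~\ref{system}(ii). For all but finitely many~$p$, the
recurrence can be run in both directions modulo~$p$ and the sequence is not zero
modulo~$p$. Such a prime divides no~$\ell$ consecutive terms. For any~$h\ge1$, the
polynomial~$x^h$ takes distinct values at distinct roots of~$\chi$ and has non-zero
derivative there, so it generates the algebra~$\mathbb{Q}[x]/(\chi)$. Hence each
of~$u_k,\dots,u_{k+\ell-1}$ is a linear combination
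of~$u_k,u_{k+h},\dots,u_{k+(\ell-1)h}$, with rational coefficients independent
of~$k$. It follows that for any~$H$, and all~$p$ outside a finite set depending
on~$H$, the set~$\{k:p\mid u_k\}$ contains no~$\ell$-term arithmetic progression
with difference at most~$H$. Given~$\epsilon>0$, Szemer\'edi's
theorem~\cite{Szemeredi} provides an~$H$ such that any~$\epsilon H$ integers chosen
from~$H$ consecutive ones contain an~$\ell$-term progression. So all but finitely
many primes divide at most~$\epsilon N+H$ of~$u_0,\dots,u_{N-1}$, for every~$N$.
This gives~(ii).

Finally, let~$W$ be a finite set of primes. We need the set of~$k$ for
which~$u_k$ is non-zero and has all its prime factors in~$W$ to have density zero.
If~$\chi$ has two distinct roots, then this set is finite by Evertse's theorem.
Otherwise~$u_k=P(k)\gamma^k$, with~$\gamma\in\mathbb{Q}^\times$
and~$P\in\mathbb{Q}[x]$ not constant. In this case a fixed multiple of~$P(k)$ is an
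integer whose prime factors lie in a fixed finite set, and this happens for
only~$(\log N)^{O(1)}$ values of~$k\le N$.
\qed\end{proof}

\section{Compact abelian groups}

Let~$d\ge1$, and let~$\alpha$ be an action of~$\mathbb{Z}^d$ by automorphisms of a
compact metrizable abelian group~$X$. Let~$L_n$ be the set of subgroups of
index~$n$ in~$\mathbb{Z}^d$, and let~$\fix_\alpha(\Lambda)$ be the number of points
fixed by~$\Lambda$. Lind's zeta function is
\[
\zeta_\alpha(z)=\exp\sum_{n\ge1}\sum_{\Lambda\in L_n}
\frac{\fix_\alpha(\Lambda)}{n}z^n,
\]
and for~$d=1$ it is the zeta function of the automorphism generating the action.
We assume only that each~$\fix_\alpha(\Lambda)$ is finite and that~$\zeta_\alpha$ has
positive radius of convergence. It is shown in~\cite{Lind} that~$|L_n|$ grows
polynomially, and that~$\zeta_\alpha$ has integer Taylor coefficients.

Let~$M$ be the dual group of~$X$. Choose a countable commutative ring~$A$ over
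which~$M$ is a module, in such a way that the dual action
of~$\mathbf{x}\in\mathbb{Z}^d$ is multiplication
by~$t^{\mathbf{x}}=t_1^{x_1}\cdots t_d^{x_d}$ for some units~$t_1,\dots,t_d$ of~$A$.
One may always take~$A=\mathbb{Z}[t_1^{\pm1},\dots,t_d^{\pm1}]$. By duality,
\[
\fix_\alpha(\Lambda)=|M/\mathfrak{b}_\Lambda M|,\qquad\mbox{where }
\mathfrak{b}_\Lambda=(t^{\mathbf{x}}-1:\mathbf{x}\in\Lambda).
\]

Let~$V$ be the set of maximal ideals~$v$ of~$A$ for which~$A/v$ is finite
and~$vM\neq M$. For~$v\in V$, let~$M_v$ be the localization of~$M$ at~$v$, and
put~$g_v(\Lambda)=|M_v/\mathfrak{b}_\Lambda M_v|$. Let~$\Lambda_v$ be the kernel of
the homomorphism~$\mathbb{Z}^d\to(A/v)^\times$ sending~$\mathbf{x}$
to~$t^{\mathbf{x}}$, and let~$m_v$ be its index. For~$T\subset V$, let~$\alpha_T$ be
the action dual to the module~$\bigoplus_{v\in T}M_v$, and let~$\zeta_T$ be its zeta
function.

\begin{lemma}\label{local}
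With this notation, the following hold.
\begin{enumerate}
\item[{\rm(a)}] We have~$\fix_{\alpha_T}(\Lambda)=\prod_{v\in T}g_v(\Lambda)$
and~$\zeta_V=\zeta_\alpha$.
\item[{\rm(b)}] We have~$g_v(\Lambda)>1$ if and only if~$\Lambda\subset\Lambda_v$.
For each~$m$, only finitely many~$v\in V$ have~$m_v\le m$.
\item[{\rm(c)}] Let~$p$ be the characteristic of~$A/v$, and let~$j\ge1$. Then~$g_v$
is bounded on the set of subgroups whose index is not divisible by~$p^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module~$Q=M/\mathfrak{b}_\Lambda M$ is finite, so~$A$ acts on it through a finite
quotient ring. Hence~$Q$ is the direct sum of its
localizations~$Q_v=M_v/\mathfrak{b}_\Lambda M_v$ at finitely many maximal ideals
with finite residue fields, and its other localizations vanish. By Nakayama's
lemma,~$Q_v\neq0$ if and only if~$M\neq(v+\mathfrak{b}_\Lambda)M$, that is, if and
only if~$\mathfrak{b}_\Lambda\subset v$ and~$vM\neq M$. This proves~(a) and the first
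part of~(b). It also shows that a given subgroup is equal to~$\Lambda_v$ for only
finitely many~$v$, which gives the rest of~(b).

For~(c) we may assume that~$\Lambda\subset\Lambda_v$. Let~$\Lambda'/\Lambda$ be the
largest subgroup of~$\Lambda_v/\Lambda$ of order prime to~$p$, and let~$k$ be its
order. For~$\mathbf{x}\in\Lambda'$ we have~$k\mathbf{x}\in\Lambda$ and
\[
t^{k\mathbf{x}}-1=(t^{\mathbf{x}}-1)(1+t^{\mathbf{x}}+\dots+t^{(k-1)\mathbf{x}}).
\]
The last factor is congruent to~$k$ modulo~$v$, so is a unit of~$A_v$.
Thus~$g_v(\Lambda)=g_v(\Lambda')$. The index of~$\Lambda'$ is at most~$m_vp^j$, so
there are only finitely many possibilities for it.
\qed\end{proof}

Taking~$b=1$, we obtain a system of local factors over the countable set~$V$, in
which~$Z_v$ is the set of multiples of~$m_v$ and~$F_T=z\zeta_T'/\zeta_T$.
Since~$1\le\fix_{\alpha_T}(\Lambda)\le\fix_\alpha(\Lambda)$, we have~$0<R_T\le1$ for
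every~$T$. We can now prove the main result.

\begin{theorem}\label{main}
Let~$\alpha$ be a~$\mathbb{Z}^d$-action by automorphisms of a compact metrizable
abelian group, with~$d\ge1$, whose zeta function is defined and has positive
radius of convergence. Then for almost every~$T\subset V$, either~$\zeta_T$ is
rational or its circle of convergence is a natural boundary. If~$V$ is infinite,
then the second alternative holds for almost every~$T$.
\end{theorem}

\begin{proof}
If~$R_T=1$, then the P\'olya--Carlson theorem applies to~$\zeta_T$. For the sets
with~$R_T<1$ we use Corollary~\ref{criterion} with~$\rho=1$. Let~$W\subset V$ be
finite, and let~$0<s<1$ and~$j\ge1$. Suppose that~$p^j\nmid n$ for the residue
characteristic~$p$ of each element of~$W$. By Lemma~\ref{local}(c), the left-hand
side of~\eqref{finitepart} is then at most~$C|L_n|$, where~$C$ does not depend
on~$n$. This is less than~$s^{-n}$ once~$n$ is large. So the set on
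which~\eqref{finitepart} fails has upper density at most~$|W|2^{-j}$. As~$j$ is
arbitrary, this set has density zero, and the first statement follows.

Now let~$V$ be infinite. There are only countably many rational functions with
integer Taylor coefficients. It is therefore enough to show that the set~$E$ of
those~$T$ for which~$\zeta_T$ is a given function is negligible. This set is
closed, and by Lemma~\ref{local}(b) it is disjoint from~$\sigma_vE$ for every~$v$.
Let~$\cC$ be a cylinder over~$W$, and choose~$v\notin W$.
Then~$\sigma_v(\cC\cap E)\subset\cC\setminus E$. Hence~$E$ contains no cylinder, and
is nowhere dense. Also~$\mu(\cC\cap E)\le K\mu(\cC\setminus E)$ for any
admissible~$\mu$, so~$\mu(E)=0$ by~\eqref{density}.
\qed\end{proof}

\begin{corollary}\label{sintegercor}
Let~$\mathbb{K}_1,\dots,\mathbb{K}_k$ be global fields, of any characteristics, and
let~$\xi_j\in\mathbb{K}_j^\times$ have infinite order. Let~$P_j$ be the finite set of
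places~$v$ of~$\mathbb{K}_j$ that are archimedean or have~$|\xi_j|_v\neq1$. For
sets of places~$S_j\supset P_j$, let~$\theta$ be the automorphism dual to
multiplication by~$(\xi_1,\dots,\xi_k)$ on the product of the rings
of~$S_j$-integers. Then for almost every choice of~$S_1,\dots,S_k$, the circle of
convergence of~$\zeta_\theta$ is a natural boundary.
\end{corollary}

\begin{proof}
Take~$A=M$ to be the product of the rings of~$P_j$-integers,
with~$t=(\xi_1,\dots,\xi_k)$. The periodic point counts grow at most exponentially
by the product formula. The set~$V$ is the disjoint union of the sets of places
outside the~$P_j$, so is infinite, and~$g_v(n\mathbb{Z})=|\xi_j^n-1|_v^{-1}$ for a
place~$v$ of~$\mathbb{K}_j$. By~\eqref{sinteger} we have~$\zeta_\theta=\zeta_T$,
where~$T$ consists of the places outside the~$S_j$.
\qed\end{proof}

Admissibility requires some randomness at every~$v\in V$. A weaker kind of
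boundary persists for every product measure without atoms. This allows us to
start from any action with~$V$ infinite, and to alter it at random on any infinite
subset of~$V$, however sparse.

\begin{theorem}\label{paths}
Suppose that the elements~$v\in V$ are included in~$T$ independently with
probabilities~$\pi_v$, where~$\sum_v\min\{\pi_v,1-\pi_v\}=\infty$. Then with
probability one,~$\zeta_T$ cannot be continued meromorphically along any path
from~$0$ to a point outside the closed unit disc.
\end{theorem}

\begin{proof}
If~$\zeta_T$ has such a continuation, then~$F_T$ continues holomorphically along a
polygonal path~$\gamma$, with vertices in~$\mathbb{Q}(i)$, from~$0$ to a point
outside the closed unit disc. Fix such a path and a positive integer~$H$. Let~$\cE$
be the set of~$T$ for which~$F_T$ continues along~$\gamma$ in such a way that each
germ is holomorphic and bounded by~$H$ on the disc of radius~$1/H$ about its
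centre. This set is closed by Montel's theorem, and it is enough to show that it
is null.

Suppose that~$T$ and~$\sigma_vT$ both lie in~$\cE$. Then~$G=F_T-F_{\sigma_vT}$ is a
series in~$z^{m_v}$ with integer coefficients, infinitely many of them non-zero. Its
radius of convergence~$R$ therefore lies in~$(0,1]$. Let~$w$ be the first point
of~$\gamma$ on the circle~$|z|=R$. Then~$G$ has no singular point on this circle at
distance less than~$1/H$ from~$w$. Its singular points on the circle form a
non-empty set that is invariant under rotation by~$2\pi/m_v$, so~$m_v\le\pi H$.
By Lemma~\ref{local}(b), there is thus a finite set~$W_0$
with~$\cE\cap\sigma_v\cE=\varnothing$ for all~$v\notin W_0$.

Let~$\cC$ be a cylinder over a finite set~$W\supset W_0$, and
put~$\tau_v=\min\{\pi_v,1-\pi_v\}$. Choose a finite set~$B$, disjoint from~$W$,
with~$\frac14\le\sum_{v\in B}\tau_v\le\frac34$. For each~$v\in B$, call one of its two
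states \emph{rare}, choosing a state of probability~$\tau_v$. The event that no
element of~$B$ is in its rare state has probability at least~$\frac14$. The event
that exactly one is has probability at least~$\frac1{16}$. Once~$T\setminus B$ is
fixed,~$\cE$ is disjoint from one of these two events.
So~$\mu(\cC\setminus\cE)\ge\frac1{16}\mu(\cC)$, where~$\mu$ is the law of~$T$,
and~$\mu(\cE)=0$ by~\eqref{density}.
\qed\end{proof}

Our last example shows that the exceptional set in Theorem~\ref{main} cannot be
removed, and that Theorem~\ref{main} does not extend to all the measures of
Theorem~\ref{paths}.

\begin{example}\label{exceptions}
Let~$T_0$ be the set of odd primes modulo which~$2$ has odd order. Let~$T_1$ be the
set of odd primes modulo which the order of~$2$ is congruent to~$4$ modulo~$8$; this
set is infinite by Zsigmondy's theorem. Take any~$T\subset T_1$, and consider the
automorphism~$\theta=\theta_{2,T_0\cup T}$ of a one-dimensional solenoid.

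Write~$n=2^jk$ with~$k$ odd. If an odd prime divides~$2^m-1$, then it
divides~$2^{2m}-1$ to the same power. Hence~$\fix_\theta(n)=2^k-1$ for~$j\le1$,
and~$\fix_\theta(n)$ divides~$(2^k-1)(2^{2k}+1)$ for~$j\ge2$.
So~$\fix_\theta(n)=2^n-1$ when~$n$ is odd, and~$\fix_\theta(n)\le2^{3n/4}$ when~$n$ is
even. It follows that
\[
\zeta_\theta(z)=\Bigl(\frac{1+2z}{1-2z}\Bigr)^{1/2}e^{G(z)},
\]
where~$G$ is holomorphic on~$|z|<2^{-3/4}$. This function is not rational, and it
continues across every point of its circle of convergence except~$\pm\frac12$.
\end{example}

\end{document}
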